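\documentclass[12pt]{article}
\usepackage{a4,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\dt}[1]{\bigl(#1\bigr)^{\textstyle\cdot}}

\begin{document}
\title{\bf Existence of Gravitating BPS Monopoles and of their Excitations
in all $d=4p$ Spacetime Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the gravitating Yang-Mills--Higgs system of Breitenlohner and
Tchrakian in $4p$ dimensions has regular and black monopoles with any
prescribed number of nodes. This holds for every $p$, every Higgs expectation
value $0<\alpha<\sqrt3/2$, and every horizon radius up to, and somewhat
beyond, the extremal one. The value $\sqrt3/2$ is sharp: above it the number
of nodes is bounded. Nodeless regular monopoles exist for all
$\alpha<p/\sqrt{2p-1}$, and no monopoles exist for large $\alpha$. These
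solutions were known numerically for $p\le4$. Existence had been proved only
for $p=1$, for the nodeless regular solution at sufficiently small $\alpha$.
\end{abstract}

\section{Introduction}
The 't~Hooft--Polyakov monopole was coupled to gravity in \cite{NWP}, and the
resulting Einstein--Yang-Mills--Higgs (EYMH) equations were solved numerically
in \cite{LNW,Ortiz,BFM1,BFM2}. Besides a fundamental solution, which
disappears at a maximal value of the coupling $\alpha$, one finds black holes
and, for $\alpha<\sqrt3/2$, a tower of radial excitations related to the
Bartnik--McKinnon solutions \cite{BK}. Breitenlohner and Tchrakian \cite{BT}
extended the model without Higgs potential to $d=4p$ dimensions, coupling the
$p$-th YMH system of \cite{RT} to the $p$-th Lovelock density. They established
the local theory at the singular points, computed global solutions for
$p\le4$, and predicted the same pattern for all $p$.

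Much less has been proved. For $p=1$ there are existence theorems without a
Higgs field \cite{SW,SWY,BFM3}, and with the Higgs field frozen by an infinite
mass \cite{BFM2}. Both are shooting problems with one parameter. For a
dynamical Higgs field the only theorem known to us is that of Oliynyk
\cite{Oli}, who continued the flat $p=1$ monopole to sufficiently small
$\alpha$. For $p>1$ existence is known in flat space \cite{WY}. The recent
analytic work \cite{Hod} treats, for $p=1$ and in a limiting regime, the onset
of hair on the Reissner--Nordstr\"om (RN) black hole.

Here we solve the global problem for all $p$. We use the units of \cite{BT},
in which $\alpha$ is the asymptotic value of the Higgs field and the extremal
RN solution has radius and mass~1. The horizon radius is $r_h$, and $r_h=0$
stands for a regular origin. Precise definitions follow in Section~2. Let
$\rho_N(\alpha)$ be the infimum of the radii $r_h>1$ at which the RN solution
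has a bounded static Yang--Mills perturbation with exactly $N$ zeros.

\begin{theorem}\label{T1}
Let $p\ge1$, $N\ge0$ and $0<\alpha<\sqrt3/2$. Then $\rho_N(\alpha)>1$, and for
every $0\le r_h<\rho_N(\alpha)$ there is a monopole with exactly $N$ nodes.
\end{theorem}

\begin{theorem}\label{T2}
Let $p\ge1$, $\alpha>0$ and $r_h\ge0$ satisfy
\[
m:=\frac{\sqrt{2p-1}}{p}\,\alpha+\frac{r_h^{2p-1}}{2p}<1\;.
\]
Then there is a monopole without nodes and with mass at most $m$.
\end{theorem}

\begin{theorem}\label{T3}
{\bf a)} Every monopole obeys $\alpha\max(1,r_h)\le C_p$, with $C_p$ depending
only on $p$. {\bf b)} For $\alpha>\sqrt3/2$ the number of nodes is bounded by a
constant depending only on $p$ and $\alpha$.
\end{theorem}

Theorem~\ref{T1} covers the whole region $r_h<1$, $\alpha^2<3/4$ in which the
tower of solutions was found in \cite{BT}. Theorem~\ref{T2} shows that the
maximal coupling grows at least like $\sqrt{p/2}$. To our knowledge all three
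theorems are new also in four dimensions.

The radial coordinate and the role of the RN fixed point are taken from
\cite{BFM3,BFM2,BT}. Following solutions of fixed nodal type by a degree
argument is an idea of Rabinowitz \cite{Rab}, and minimising the mass was
proposed in \cite{NWP}. What we add is a set of a priori estimates which make
these methods applicable. They show that a sequence of solutions can
degenerate only by forming a long throat at the RN fixed point. No
classification of all orbits is needed.

\section{Ansatz, Action, and Differential Equations}
The metric is $ds^2=A^2\mu\,dt^2-dr^2/\mu-r^2d\Omega^2_{(d-2)}$, and $w(r)$,
$h(r)$ are the gauge and Higgs profiles of \cite{BT}. We abbreviate
\begin{gather*}
k=2p-1\;,\quad s=1-w^2\;,\quad H=s^{p-1}h\;,\quad
f=\int_0^w(1-x^2)^{p-1}dx\;,\\
M=\frac{r^k(1-\mu)^p}{2p}\;,\qquad
B=r^k(1-\mu)^{p-1}=r^{k/p}(2pM)^{1-1/p}\;,\\
K=f'^2+\frac{r^2H'^2}{2p}\;,\quad U_1=\frac{k\,s^{2p}}{2p\,r^2}\;,\quad
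U_2=kw^2H^2\;,\quad U=U_1+U_2\;,
\end{gather*}
and write $f_1\le1$ for the value of $f$ at $w=1$. For $d=4p$ the reduced
action, Eq.~(9) of \cite{BT}, is $\int A(\mu K+U-M')\,dr$. Its field equations
are
\begin{subequations}\label{req}
\begin{align}
M'&=\mu K+U\;,\qquad A'=2AK/B\;,\\
(A\mu f')'&=kAw\,(s^{1-p}H^2-s^p/r^2)\;,\\
(A\mu r^2H')'&=2pkAw^2H\;.
\end{align}
\end{subequations}
Thus $M$, $A$ and $B$ are nondecreasing.

A {\it monopole} is a solution on $r_h<r<\infty$ with $0<\mu<1$, $|w|<1$ and
$w\not\equiv0$, such that $w\to0$, $h\to\alpha>0$, and $M$ and $A$ have finite
positive limits as $r\to\infty$. At $r_h$ it is analytic with $A>0$, and has
either a regular horizon, $\mu=0<\mu'$ and $|w|<1$, or a regular origin,
\begin{equation}\label{orig}
\pm w=1-br^2+O(r^4)\;,\quad h=ar+O(r^3)\;,\quad \mu=1-O(r^2)\;,\quad b>0\;.
\end{equation}
Its mass is $M(\infty)$ and its nodes are the zeros of $w$. By
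Eq.~(\ref{req}c), $H$ is positive. The RN solution $w\equiv0$, $H\equiv\alpha$
has a regular horizon iff $r_h>1$, and its mass is $(r_h^k+k/r_h)/2p\ge1$.

\subsection{New Variables}
Let $n=\sqrt\mu$, and let a dot denote $d/d\tau=rn\,d/dr$. With
\[
E=An\;,\quad\sigma=\frac{\dot E}{E}\;,\quad P=nf'\;,\quad V=rnH'\;,\quad
T=P^2+\frac{V^2}{2p}\;,\quad G=\frac rB\ge r^{2-2p}\;,
\]
Eqs.~(\ref{req}) become
\begin{subequations}\label{sys}
\begin{align}
\dot r&=rn\;,\qquad\dot f=rP\;,\qquad\dot H=V\;,\\
\dt{EP}&=kErw\,(s^{1-p}H^2-s^p/r^2)\;,\label{eP}\\
\dt{ErV}&=2pkErw^2H\;,\label{eV}\\
\dot n&=\tfrac{k}{2p}(1-n^2)-G(T+U)\;,\label{en}\\
\dot n&=\sigma n-2GT\;.\label{es}
\end{align}
\end{subequations}
Two consequences drive the proofs. First, Eqs.~(\ref{sys}a--c) give
\begin{equation}\label{Lam}
\dot\Lambda=-2\sigma T-\frac{nV^2}{p}-\frac{kn(1-s^{2p})}{p\,r^2}\;,
\qquad\text{where}\quad\Lambda=T-U+\frac{k}{2p\,r^2}\;.
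\end{equation}
Second, Eqs.~(\ref{sys}d,e) give $B\dot E=AB\sigma n=A\,(kM+r(T-U))$.
Differentiate this with respect to $r$ and use Eq.~(\ref{Lam}). The term
$A'B\sigma n=2A\sigma T/n$ cancels, leaving
\begin{equation}\label{Komar}
\dt{B\dot E}=Er\,\Xi\;,\qquad
\Xi=2p\,(P^2+U_1)+(2p-2)\Bigl(\frac{V^2}{2p}+U_2\Bigr)\;.
\end{equation}
For $p=1$ this is the familiar equation for the Komar mass. Note that
$0\le\Xi\le2p(T+U)$.

Finally, $f$ solves the linear equation
\begin{equation}\label{chi}
\ddot\chi+(\sigma-n)\dot\chi+\Omega\chi=0\;,\qquad
\Omega=k\,\frac wf\,s^{1-p}(s^k-r^2H^2)\;,
\end{equation}
where $w/f\in[1,1/f_1]$ is a smooth function of $w$, equal to 1 at $w=0$. For
$w\equiv0$ this is the equation for the perturbations that define $\rho_N$.
Writing $\chi=\varrho\cos\theta$ and $\dot\chi=-\varrho\sin\theta$, we have
\begin{equation}\label{theta}
\dot\theta=\sin^2\theta+\Omega\cos^2\theta-(\sigma-n)\sin\theta\cos\theta\;,
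\end{equation}
so $\theta$ crosses odd multiples of $\pi/2$ only upwards.

\subsection{Boundary Conditions}\label{sbc}
An {\it inner boundary} is a point $\tau_0=0$ with radius $r_0>0$, $P=V=0$ and
$|w|<1$, which is either a regular horizon ($n=0$, $\dot n>0$) or a {\it wall}
($n>0$, $\dot n\ge0$). Walls are needed only for Theorem~\ref{T2}. We take
$\chi=1$, $\dot\chi=0$ and $\theta=0$ there, so that $\chi$ is a multiple of $f$
unless $w\equiv0$. For a regular origin we put $r_0=0$, $\tau_0=-\infty$ and
$\chi=f$.

By Section~2.3.2 of \cite{BT}, horizon data $(r_h,w_h,H_h)$ with $|w_h|<1$, for
which Eq.~(\ref{en}) gives $\dot n>0$, determine a local analytic solution. We
also need continuous dependence on the data, including the limit from walls to
horizons. Normalise $\dot E(0)=1$ and integrate Eqs.~(\ref{sys}a--d),
(\ref{Komar}) and (\ref{chi}) from $\tau=0$. This gives Volterra equations for
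$(r,n,f,P,H,V,B\dot E,\chi,\dot\chi)$. The singular coefficient $\sigma$ enters
them only through the kernel $E(\tau')/E(\tau)\le1$, which is uniformly
Lipschitz in $\dot E$ for $\dot E$ near~1. By contraction, the local solution
is unique and continuous in $(r,w,H,n)(0)$ and in $E(0)=1/\sigma(0)\ge0$,
whatever the sign of $\dot n(0)$.

A solution on $r_0<r\le R$, with $3\le R<\infty$, is called {\it admissible} if
it starts at an inner boundary, has $0<n<1$, $|w|<1$, $H>0$, and satisfies
\begin{equation}\label{outer}
\chi(R)=0\;,\qquad H(R)=\alpha\;.
\end{equation}
Its nodes are the zeros of $\chi$ in $r<R$. Monopoles also count as
admissible, with $R=\infty$ and $r_0=r_h$.

\subsection{A Priori Bounds}
In Lemmas~\ref{L1}--\ref{L3} the positive constants $c$, $C$ and $r_*$ depend
only on $p$.

\begin{lemma}\label{L1}
Admissible solutions have the following properties.

{\bf a)} $0\le V\le2pH$ and $0\le\sigma\le C+1/(\tau-\tau_0)$. Moreover,
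$E(\tau')\le CE(\tau)e^{k(\tau'-\tau)}$ for $\tau'\ge\tau\ge\tau_0+1$.

{\bf b)} $\chi\dot\chi<0$ wherever $r^2H^2>s^k$ and $r<R$. In particular,
$rH\le1$ at an inner boundary and at every node.

{\bf c)} There is $r_*<1$ such that $s\le Cr\le1/2$ and $rH<1$ for $r\le r_*$.

{\bf d)} Let $r_2\ge\max(r_*,r_0)$ be the radius where $rH=2$, or $r_2=R$ if
there is none. Then $rV\le C$ and $T+U\le C/\min(r,r_2)^2$. For $r>r_2$ we
have $|P|\ge H|w|/2$, and $\int_{r>r_2}rw^2H\,d\tau\le2$.

{\bf e)} With $r_1=\max(1,r_0)$ we have $2pM\le r_1^k+C$. For $r\ge Cr_1$ we
have $n\ge1/2$ and $\alpha-H\le C/r$.
\end{lemma}

\begin{proof}
{\bf a)} $B\dot E$ and $ErV$ are nonnegative at the inner end and increase, so
$\sigma,V\ge0$. The quotient $q=V/H$ starts at $0$ or $k$ and obeys
$\dot q\le2pk-q^2$, so $q\le2p$. Since $\dot B\ge0$, Eq.~(\ref{Komar}) gives
$\dot\sigma\le-\sigma^2+2pG(T+U)$. With Eq.~(\ref{en}) this becomes
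\begin{equation}\label{ricc}
\dt{\sigma+2pn}\le k-\sigma^2\;.
\end{equation}
Comparison with $\dot y=k-y^2$ yields
$\sigma+2pn-2p\le\sqrt k\coth(\sqrt k(\tau-\tau_0))$. For $\tau\ge\tau_0+1$,
integration of (\ref{ricc}) then gives
$\int_\tau^{\tau'}\sigma^2\le k(\tau'-\tau)+C$. The bound on $E$ follows from
$2\sigma\le\sigma^2+1$.

{\bf b)} Suppose $\chi\dot\chi\ge0$ and $\Omega<0$ at some point. As long as
$\Omega<0$, the equation $\dt{E\dot\chi/r}=-E\Omega\chi/r$ makes $|\chi|$
increase. Then $s$ does not increase while $rH$ does, so $\Omega$ stays
negative. Hence $\chi$ cannot vanish at $R$ or tend to zero.

{\bf c)} Let $\bar r=r(\tau)\le1$. On $[\tau,\tau+1]$ we have
$\bar r\le r\le e\bar r<R$, and $\int G(T+U)\le2$ by Eq.~(\ref{en}). Therefore
\[
\int_\tau^{\tau+1}\Bigl(\dot f^2+\frac{k}{2p}s^{2p}+kw^2r^2H^2\Bigr)\le
2(e\bar r)^{2p}\;.
\]
Since $|\dt{s^p}|\le2p|\dot f|$, the first two terms give $s^p\le C\bar r^p$ on
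this interval. For small $\bar r$ the third term and the monotonicity of $rH$
give $rH\le C\bar r^p$ at $\tau$.

{\bf d)} We may assume $w\not\equiv0$. For $r\le r_2$ both $r^2U$ and $rV$ are
bounded. The function $e_f=\dot f^2-r^2U$ satisfies
\[
\dot e_f=-2(\sigma-n)\dot f^2-2kw^2r^2H(nH+V)\le2e_f+C\;.
\]
Every $\tau$ is preceded, within distance~1, by a point with $|\dot f|\le2$,
because $|f|<1$ and $\dot f=0$ at an inner boundary. Thus $r|P|=|\dot f|\le C$.

For $r>r_2$ we may assume $w>0>P$, by b). Eq.~(\ref{eP}) gives
$\dot P\ge\frac34krws^{1-p}H^2$. So $|P|$ decreases, whence $|P|\le C/r_2$, and
$\dt{P^2}\le\frac34kH^2\dt{w^2}$. Integrate the last inequality out to $R$,
where $w=0$. Since $H$ increases, we get $P^2\ge\frac34U_2$. Hence
$|P|\ge H|w|/2$ and $rw^2H\le2|\dot f|$. This gives the integral bound, and
then $rV\le C$ by Eq.~(\ref{eV}).

{\bf e)} By d), $M'=T+U\le C/r^2$, except for the terms $P^2+U_2$ in $r>r_2$.
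These are bounded by $C|f'|/r_2$, with $f$ monotonic. So
$M(R)-M(r_1)\le C$. The rest follows from $(1-n^2)^p=2pM/r^k$ and $H'=V/rn$.
\end{proof}

The next lemma contains Theorem~\ref{T3}a.

\begin{lemma}\label{L2}
Admissible solutions obey $\alpha\max(1,r_0)\le C$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L1}d, $2pM\le r_0^k+C(r-r_0)/r_0^2$. If $r_0$ exceeds a suitable
constant, this is at most $(r_0^k+r^k)/2$. Then
$p\mu\ge1-(1-\mu)^p\ge\frac12(1-r_0/r)$, and
\[
\alpha\le\frac1{r_0}+\int_{r_0}^\infty\frac{C\,dr}{r^2\sqrt{1-r_0/r}}
\le\frac{C}{r_0}\;.
\]

If $r_0$ is below that constant, then by Lemma~\ref{L1}e it suffices to bound
$H$ at $\min(L,R)$, for a constant $L\ge3$. As $r_2\ge r_*$, we need only bound
$\int_IV\,d\tau$, where $I$ is the part $r_2\le r\le L$. There $|\dot f|\ge|f|$
and $|f|$ decreases, so $s\ge c$ after one unit of $\tau$. From then on
Eq.~(\ref{Komar}) gives $\dt{B\dot E}\ge cE$. Two integrations, with
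$B\le L^k$, give $E(\tau+2)\ge(1+c)E(\tau)$. Thus
$E(\tau')/E(\tau)\le Ce^{-c(\tau-\tau')}$ for $\tau'\le\tau$ in $I$. Solving
Eq.~(\ref{eV}) for $rV$ and integrating, we obtain
\[
\int_IrV\,d\tau\le C\Bigl(rV\big|_{r_2}+\int_Irw^2H\,d\tau\Bigr)\le C\;.
\qedhere
\]
\end{proof}

Consequently there is a radius $R_0=R_0(p,\alpha)\ge3$ such that all admissible
solutions with the given $\alpha$ have $r_0\le R_0/2$ and
\begin{equation}\label{far}
n\ge\tfrac12\;,\qquad H\ge\tfrac\alpha2\;,\qquad rH\ge2
\qquad\text{for}\quad r\ge R_0\;.
\end{equation}

\section{Singular Points of the Differential Equations}
\subsection{Regular Origin}
Regular monopoles will be obtained as limits $r_0\to0$, so we must exclude a
concentration of curvature at small radii. For $r\le r_*$ we take $w>0$ and put
\[
g=f_1-f=\frac{s^p}{2p}\bigl(1+O(s)\bigr)\;.
\]

\begin{lemma}\label{L3}
Admissible solutions with $r_0>0$ obey $2pM(r)\le(er_0)^k+Cr^{k+1/2}$.
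\end{lemma}

\begin{proof}
As $2pM\le r^k$, only $r\le r_*$ and $\tau\ge1$ matter. Let
$Y=E(-gP+rHV/2p)$, so that $Y(0)=0$. Eqs.~(\ref{sys}a--c) give
\[
\dot Y=Er\Bigl(T+U_2+\frac{kgws^p}{r^2}-kgws^{1-p}H^2\Bigr)
=Er(T+U)\bigl(1+O(s)\bigr)\;.
\]
On the other hand,
\[
|Y|\le\frac{Er\,(1+O(s))}{\sqrt{2pk}}
\Bigl(|P|\sqrt{U_1}+\frac{V}{\sqrt{2p}}\sqrt{U_2}\Bigr)
\le\frac{Er(T+U)}{2\sqrt{2pk}}\bigl(1+O(s)\bigr)\;.
\]
Now $2\sqrt{2pk}=2\sqrt{k(k+1)}>2k+\frac12$. After decreasing $r_*$ we
therefore have $\dot Y\ge(2k+\frac12)Y\ge0$ and $\dot M\le2\dot Y/E$.

Let $r(\tau_*)=r_*$. Then $Y(\tau_*)\le CE(\tau_*)$ by Lemma~\ref{L1}d. Using
also Lemma~\ref{L1}a, we find for $1\le\tau\le\tau_*$
\[
Y(\tau)\le CE(\tau_*)e^{-(2k+1/2)(\tau_*-\tau)}\;,\qquad
\dot M\le\frac{C\,\dot Y}{E(\tau_*)}\,e^{k(\tau_*-\tau)}\;.
\]
Integration by parts gives $M(\tau)-M|_{\tau=1}\le
Ce^{-(k+1/2)(\tau_*-\tau)}$. Finally $n<1$ implies
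$e^{-(\tau_*-\tau)}\le r/r_*$ and $r|_{\tau=1}\le er_0$.
\end{proof}

\begin{lemma}\label{L4}
Consider a solution on $0<r\le r_*$ with $0<n<1$ and $0<w<1$, with $H>0$ and
$\sigma\ge0$ both bounded, and with $s=O(r)$ and $M=O(r^{k+1/2})$. Then it has
a regular origin.
\end{lemma}

\begin{proof}
We have $1-n^2=O(r^{1/2p})$ and $B\dot E\to0$ as $r\to0$. Integrating
Eq.~(\ref{Komar}) over the range where $n\ge1/2$ gives $B\dot E\le4pEM$, that
is, $\sigma\le2(1-n^2)$. Thus $\tau-\ln r$ has a limit, and the coefficients on
the left of
\begin{align*}
\ddot H+(\sigma+n)\dot H-2pkw^2H&=0\;,\\
\ddot g+(\sigma-n)\dot g-(kws^p/g)\,g&=-J\;,\qquad J=kwr^2H^2s^{1-p}>0\;,
\end{align*}
converge exponentially as $\tau\to-\infty$. By Levinson's theorem
\cite[Ch.~3]{CL} the homogeneous equations have fundamental systems which
behave, with their derivatives, like those of the limiting equations. These
are $r^k$, $r^{-2p}$ for the first, and $g_+\sim r^{2p}$, $g_-\sim r^{-k}$ for
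the second. Hence $H/r^k$ has a positive limit.

Since $J>0$, the quotient $g/g_+$ is a positive concave function of
$g_-/g_+$ on a half-line, and is therefore nondecreasing in that variable.
This gives $g\ge cr^{2p}$, so $s\ge cr^2$ and $J=O(r^{2p+2})$. By variation of
constants and the boundedness of $g$, the quotient $g/r^{2p}$ has a positive
limit. By Eq.~(\ref{req}a), so has $\hat M=M/r^{4p-1}$.

Put $u=(g/r^{2p},H/r^k)$ and $y=ru'$, so that $y\to0$. Since $s$ is analytic in
$g^{1/p}$ and $1-\mu=r^2(2p\hat M)^{1/p}$, Eqs.~(\ref{req}) take the form
\[
ru'=y\;,\qquad ry'=-(4p-1)y+r^2F_1\;,\qquad
r\hat M'=-(4p-1)\hat M+F_0(u,y)+r^2F_2\;,
\]
with the $F_i$ analytic in $(r^2,u,y,\hat M)$. It follows that $y=O(r^2)$. In
terms of $v=\bigl(y/r,\ \hat M-F_0(u,0)/(4p-1)\bigr)$ the system reads
\[
ru'=r\Phi(r,u,v)\;,\qquad rv_i'=-\lambda_iv_i+r\Psi_i(r,u,v)\;,
\]
with $\lambda_i>0$ and $\Phi$, $\Psi_i$ analytic. By Prop.~1 of \cite{BFM3},
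such a system has a solution analytic at $r=0$ with prescribed $u(0)$ and
$v(0)=0$. Gronwall's inequality for the integrated system shows that our
solution coincides with it. By the same uniqueness $u$ and $\hat M$ are even
in $r$. This gives (\ref{orig}), and $A'/A=2K/B$ is analytic as well.
\end{proof}

\subsection{Reissner--Nordstr\"om Fixed Point}
The RN fixed points are the zeros of
\[
D=|r-1|+|w|+|P|+V+n+|\sigma-\sqrt k|\;,
\]
with $H$ arbitrary. From now on we consider sequences of solutions, labelled
by $j$, and constants are only required to be independent of $j$.

\begin{lemma}\label{L5}
Suppose that admissible solutions satisfy $0<\delta\le r\le L$ on intervals
$|\tau-\tau_j|\le\ell_j$ with $\ell_j\to\infty$, and that the increments of
$\ln r$ and $H$ over these intervals tend to zero. Then $D\to0$, uniformly for
bounded $\tau-\tau_j$.
\end{lemma}

\begin{proof}
Shift $\tau_j$ to zero. It suffices to treat subsequences, and all limits are
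taken on bounded intervals. By Lemmas~\ref{L1} and~\ref{L2}, $\sigma$, $T$, $U$
and $H$ are bounded. The functions $r$ and $H$ tend to constants $r_\infty$
and $H_\infty$. From $\int n\to0$ and $\dot n\le1$ we get $n\to0$, so
$G\to r_\infty^{2-2p}$. Eq.~(\ref{es}) gives $\int T\to0$. Hence $f$, and with
it $w$, tends to a constant.

Since $\dot V$ is bounded, $V\to0$, and Eq.~(\ref{eV}) gives
$w_\infty H_\infty=0$. Eq.~(\ref{en}) then gives $s_\infty=r_\infty>0$. Thus
$\dot P$ is bounded too, and $P\to0$. Now Eq.~(\ref{eP}) gives
$w_\infty s_\infty^p=0$, so $w_\infty=0$ and $r_\infty=1$. Finally,
Eq.~(\ref{Komar}) can be written as
\begin{equation}\label{Bs}
\dt{B\sigma}=r\,\Xi-B\sigma^2\;.
\end{equation}
So $\sigma$ tends to a bounded nonnegative solution of $\dot\sigma=k-\sigma^2$
on the whole line. The only such solution is $\sqrt k$.
\end{proof}

We say that a sequence {\it forms a throat} if, for some $0<\delta<L$, the
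$\tau$-length of the part $\delta\le r\le L$ is unbounded. On that part
$\ln r$ and $H$ are monotonic and bounded. Subdividing it, we find a
subsequence to which Lemma~\ref{L5} applies.

\begin{lemma}\label{L6}
Let a sequence of admissible solutions with fixed $\alpha$ form a throat.
{\bf a)} If $\alpha<\sqrt3/2$, the number of nodes is unbounded.
{\bf b)} If $R\to\infty$, then $\limsup M(R)\ge1$.
\end{lemma}

\begin{proof}
{\bf a)} On arbitrarily long intervals Eq.~(\ref{chi}) tends to
\[
\ddot\chi+\sqrt k\,\dot\chi+k(1-H_\infty^2)\chi=0\;,
\]
which is oscillatory because $H_\infty^2\le\alpha^2<3/4$.

{\bf b)} All terms on the right of Eq.~(\ref{Lam}) are nonpositive, and
$\Lambda\ge0$ at the outer end. Hence
\begin{equation}\label{diss}
\int_{\tau_j}^{\tau(R)}2\sigma T\,d\tau+\frac1p\int_{r(\tau_j)}^R
\Bigl(V^2+\frac{k(1-s^{2p})}{r^2}\Bigr)\frac{dr}{r}\le\Lambda(\tau_j)\;.
\end{equation}
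The right side tends to zero with $D(\tau_j)$. So $s\to1$ in measure on bounded
intervals in $r>1$, and
$M(R)\ge M(\tau_j)+\int U_1\,dr\to\frac1{2p}+\frac k{2p}=1$.
\end{proof}

\subsection{Limits of Solutions}
\begin{lemma}\label{L7}
Consider admissible solutions with fixed $\alpha$ and $N$ nodes which form no
throat. Assume that $0<r_0\to r_h$, and that $n\to0$ at the inner boundary. Then
a subsequence converges, as follows.

{\bf a)} If $r_h>0$, then $\dot n(0)\ge c$, and the initial data tend to those
of a regular horizon. If $R\ge R_0$ is fixed and finite, the limit is
admissible with $N$ nodes.

{\bf b)} If $R\to\infty$ and $r_h\ge0$, the limit is a monopole with $N$ nodes,
or else an RN solution with $r_h>1$ whose $\chi$ is bounded and has $N$ zeros.
\end{lemma}

\begin{proof}
Let $r_h>0$. The $\tau$-length up to $R_0$ is bounded, so $V\le2pH$ and
(\ref{far}) give $H\ge c$. At the maximum of $|w|$ we have $s^k\ge r^2H^2$ by
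Lemma~\ref{L1}b. Hence $s\ge c$ everywhere.

Normalise $A(r_0)=1$, so that $E=n$ and $\dot E=\dot n$ at $\tau=0$, and
$E\ge n$ everywhere. Up to $R_0$ the coefficients $B$, $1/B$ and $r\,\Xi$ of the
linear Eq.~(\ref{Komar}) are bounded. Therefore
\[
\tfrac12\le E(R_0)\le C\bigl(n(0)+\dot n(0)\bigr)\;.
\]
This gives $\dot n(0)\ge c$ and $1/\sigma(0)=n(0)/\dot n(0)\to0$. By
Section~\ref{sbc}, a subsequence converges near $\tau=0$ to a solution with a
regular horizon. Further out $n=E/A\ge c$, since $A(R_0)\le2E(R_0)\le C$. Also
$M\ge c$. So on compact intervals in $r>r_h$ the solutions stay in a compact
set on which Eqs.~(\ref{req}) are regular, and they converge there.

Let $r_h=0$. Normalise $A(R_0)=1$ and fix $\delta>0$. The $\tau$-length from
$\delta/2$ to $R_0$ is bounded. Since $n/E$ is nonincreasing, Lemma~\ref{L1}a
gives $n\ge c$ and $H\ge c$ for $r\ge\delta/2$. Suppose that $s\to0$ at some
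points with $r\ge\delta$. Following the solution inwards with
Lemma~\ref{L1}b, we see that $s\to0$ and $wP<0$ on all of
$\delta/2\le r\le\delta$. There Eq.~(\ref{eP}) gives $d|P|/d\tau\le-c$, so $f$
varies by at least a constant. This contradicts $s\to0$. Thus $s$, and then
$M$, is bounded below on compact intervals in $r>0$, and a subsequence
converges on each of them. By Lemmas~\ref{L1} and~\ref{L3} the limit satisfies
the hypotheses of Lemma~\ref{L4}, and has a regular origin.

In both cases the nodes lie in the compact region $r\ge r_*$, $rH\le1$. The
zeros of the limiting $\chi$ are simple, so there are $N$ of them. If
$R\to\infty$, the bounds of Lemma~\ref{L1} pass to the limit. So $M$ is
bounded, $H\to\alpha$, $|\chi|$ decreases beyond $R_0$, and $w$ decays
exponentially. Also $\int^\infty K\,dr<\infty$, so $A$ has a finite limit. If
$w\equiv0$, the limit is an RN solution with a regular horizon.
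\end{proof}

\section{Global Results}
\subsection{Monopoles with $N$ Nodes}
\begin{proof}[Proof of Theorem~\ref{T1}]
First consider RN solutions with $r_h\downarrow1$. By Section~\ref{sbc} they
converge on bounded $\tau$-intervals to $r\equiv1$, $n\equiv0$,
$\sigma=\sqrt k\coth(\sqrt k\tau)$. Here Eq.~(\ref{chi}) is oscillatory, since
$\alpha^2<3/4$. So the number of zeros of $\chi$ in $r<2$ tends to infinity,
and $\rho_N>1$.

Fix $0<\bar r<\rho_N$ and a large $R$. Let $\mathcal D$ be the open set of
regular horizon data $(r_h,w_h,H_h)$, with $r_h<R$ and $H_h>0$, whose solution
reaches $r=R$ with $n>0$ and $|w|<1$. The map
\[
F=\bigl(\theta(R)-(N+\tfrac12)\pi,\ H(R)-\alpha\bigr)
\]
is continuous on $\mathcal D$, and its zeros are admissible solutions with $N$
nodes. By Lemmas~\ref{L2}, \ref{L6}a and~\ref{L7}a, the zeros with
$r_h\ge\bar r$ and $w_h\ge0$ form a compact subset of $\mathcal D$.

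For large $R$ there is no zero with $w_h=0$ and $r_h\le\bar r$. If $\bar r\le1$,
such data are not in $\mathcal D$. If $\bar r>1$, a sequence of such zeros with
$R\to\infty$ would contradict $\bar r<\rho_N$, by Lemmas~\ref{L6}a
and~\ref{L7}b.

We now rotate a half-plane about the line $r_h=\bar r$, $w_h=0$, and set
\[
F_t(\lambda,H_h)=F(\bar r+\lambda\cos t,\ \lambda\sin t,\ H_h)\;,
\qquad\lambda>0\;,\quad0\le t\le\pi/2\;.
\]
The zeros of this homotopy form a compact subset of its relatively open
domain. Hence the Brouwer degree of $F_t$ does not depend on $t$.

For $t=0$ the solutions are RN. The domain is $\max(1,\bar r)<r_h<R$, $H_h>0$,
and the second component of $F_0$ is $H_h-\alpha$. On the line $H_h=\alpha$ the
first component is negative near $r_h=R$, where $\theta(R)\to0$. It is positive
near the left end, because it is positive near $r_h=1$ and has no zero with
$r_h\le\bar r$. So the degree is $\pm1$.

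It follows that $F_{\pi/2}$ has a zero. This is an admissible solution with
$N$ nodes and a horizon at $\bar r$. Let $R\to\infty$. By Lemmas~\ref{L6}a
and~\ref{L7}b we obtain a monopole with $N$ nodes and $r_h=\bar r$, since the RN
alternative is excluded by $\bar r<\rho_N$. Letting $\bar r\to0$ together with
$R\to\infty$, the same lemmas give a regular monopole with $N$ nodes.
\end{proof}

\subsection{Fundamental Monopoles}
For $\alpha\ge\sqrt3/2$ counting nodes no longer excludes a throat, and we use
the mass instead. The mass functional is not coercive where $\mu=0$, so we
start at a wall whose position is free.

\begin{proof}[Proof of Theorem~\ref{T2}]
Fix $\bar r>0$, a small $\epsilon>0$ and a large $R$. We take $\bar r=r_h$ if
$r_h>0$, and $\bar r$ small otherwise. A configuration consists of
$r_0\in[\bar r,R)$ and $f,H\in W^{1,2}(r_0,R)$ with $|f|\le f_1$, $f(R)=0$ and
$H(R)=\alpha$. Define $M$ by
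\begin{equation}\label{func}
M'=\max(\mu,\epsilon)K+U\;,\qquad\mu=1-(2pM/r^k)^{1/p}\;,\qquad
\mu(r_0)=\epsilon\;.
\end{equation}
We minimise $M(R)$.

{\it A trial configuration.} Solve the flat Bogomol'nyi equations \cite{RT},
\[
f'=-\sqrt k\,wH\;,\qquad r^2H'=\sqrt k\,s^p\;,
\]
on $r\ge\bar r$, starting with $w\ge0$, $s^p=t$ and $H=t\alpha$, where
$0<t\le1$. The limit $H(\infty)=t\alpha+\sqrt k\int s^pr^{-2}dr$ is continuous
in $t$ and exceeds $\alpha$ at $t=1$. It tends to zero with $t$, by
$(s^p)'\le2p\sqrt kH$, Gronwall's inequality and dominated convergence. Choose
$t$ with $H(\infty)=\alpha$. These equations imply
$K+U=(\sqrt k/p)(s^pH)'$, so $\int(K+U)\,dr\le\alpha\sqrt k/p$. The
configuration $(\bar r,\,f-f(R),\,\alpha H/H(R))$ then gives
\begin{equation}\label{trial}
\inf M(R)\le\frac{\bar r^k}{2p}+\frac{\sqrt k}{p}\,\alpha+o(1)
\qquad(R\to\infty)\;,
\end{equation}
uniformly in $\epsilon$. We may thus assume that the infimum is below a fixed
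number less than~1.

{\it Existence of a minimiser.} Along a minimising sequence
$\epsilon\int K\le1$, and $r_0$ stays away from $R$. Extend $f$ and $H$ by
constants to $[\bar r,R]$. Along a subsequence $r_0$ converges, $f$ and $H$
converge weakly in $W^{1,2}$ and uniformly, and the monotonic functions $M$
converge pointwise to some $\tilde M$. By weak lower semicontinuity, $\tilde M$
is a supersolution of Eq.~(\ref{func}) for the limiting configuration. The
right side of that equation is nonincreasing in $M$, so its solution obeys
$M\le\tilde M$. The limit is therefore a minimiser. Taking absolute values, we
may assume $f,H\ge0$. Moving $r_0$ to the last point where $\mu=\epsilon$, we
may also assume $\mu>\epsilon$ on $(r_0,R]$.

{\it The minimiser is admissible.} Linearising Eq.~(\ref{func}) gives
\[
\delta M(R)=\int_{r_0}^RA\,(\mu\,\delta K+\delta U)\,dr\;,\qquad
A(r)=\exp\Bigl(-\int_r^R\frac{2K}{B}\Bigr)\;.
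\]
To see that the constraint $f\le f_1$ is inactive, replace $g=f_1-f$ by
$g+t\eta$, with $t>0$, $\eta\ge0$ smooth and $\eta(R)=0$. Then $U_2$ increases
by at most $O(t^2)$, and $U_1$ by at most $Ctg\eta+O(t^2)$. Hence
$\int A(2\mu g'\eta'+Cg\eta)\,dr\ge0$. Since $g(R)>0$, the strong maximum
principle, with the boundary point lemma at $r_0$, gives $g>0$ on $[r_0,R]$.

So Eqs.~(\ref{req}) hold, with $f'=H'=0$ and $\mu'\ge0$ at $r_0$. Thus $r_0$ is
a wall and $H>0$. If $f$ vanished identically, we would have
\[
M(R)\ge\frac{(1-\epsilon)^pr_0^k+k/r_0}{2p}-\frac1R\ge\sqrt{1-\epsilon}-\frac1R\;,
\]
contrary to (\ref{trial}). Hence the minimiser is admissible and has no nodes.

Moreover, $r_0>\bar r$ implies $\mu'(r_0)=0$. Indeed, $\mu'(r_0)>0$ means that
$U<kM/r$ at $r_0$. Starting slightly further in, with $f$ and $H$ extended by
constants, would then lower $M(r_0)$, and hence $M(R)$.

{\it The limit.} Let $\epsilon\to0$, $\bar r\to r_h$ and $R\to\infty$, in such a
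way that $\limsup M(R)\le m$. By Lemma~\ref{L6}b no throat forms. Along a
subsequence $r_0$ converges. If its limit exceeded $r_h$, we would have
$\dot n(0)=0$, contrary to Lemma~\ref{L7}a. So Lemma~\ref{L7}b yields a nodeless
solution with the given $r_h$ and mass at most $m$. It is not RN, because
$m<1$.
\end{proof}

\subsection{The Threshold $\alpha^2=3/4$}
It remains to prove Theorem~\ref{T3}b. Many nodes require a throat in which
$H^2$ is at most about $3/4$. We show that $H$ cannot grow beyond such a
throat.

\begin{proof}[Proof of Theorem~\ref{T3}b]
Suppose there are monopoles with fixed $\alpha>\sqrt3/2$ and $N\to\infty$. Their
nodes lie in the part $I$ where $r_*\le r\le R_0$. Since $\Omega\le C$ and
$\sigma\ge0$, Eq.~(\ref{theta}) gives $\dot\theta\le C$ for
$0\le\theta\le\pi/2$. So the first node has $\tau-\tau_0\ge c$. From there on
$\sigma\le C$ and $\dot\theta\le C$, so the nodes have a minimal spacing.

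Let $\eta>0$. By Lemma~\ref{L5} there are $\ell,c_\eta>0$ with the following
property: if $D(\tau)\ge\eta$ and $[\tau-\ell,\tau+\ell]\subset I$, then
$\ln r+H$ increases by at least $c_\eta$ on this interval. Hence the points of
$I$ with $D\ge\eta$ are covered by boundedly many intervals of bounded length.
For large $N$ there are thus two consecutive nodes between which $D<\eta$. Let
$\eta\to0$ slowly, and call the first of these nodes $\tau_j$.

Choose $\beta$ with $\sqrt3/2<\beta<\min(1,\alpha)$. Between the two nodes
$q=\dot\chi/\chi$ runs from $+\infty$ to $-\infty$. At $q=-\sqrt k/2$,
Eq.~(\ref{chi}) gives $\dot q=k(H^2-\frac34)+o(1)$. It follows that
$H(\tau_j)<\beta$. Also $\Lambda(\tau_j)\to0$.

Choose $\beta'>\beta$ and $r'>1$ with $r'\beta'<1$. Let
$I_j=[\tau_j,\tau_j']$ be the maximal interval on which $r\le r'$ and
$H\le\beta'$. On it, for small $|w|$,
\[
\Lambda=T+\frac{k}{r^2}\Bigl(\frac{1-s^{2p}}{2p}-r^2H^2w^2\Bigr)\ge T+cw^2\;.
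\]
As $\Lambda$ decreases, $w$ and $T$ tend to zero uniformly on $I_j$. There
$\Omega\ge c$, and $B$ and $\Xi$ lie between positive constants. By
Eq.~(\ref{Bs}), so does $\sigma$. Then (\ref{diss}) gives $\int_{I_j}T\to0$.
The identity
\[
\int_{I_j}\Omega f^2=\int_{I_j}\bigl(\dot f^2-(\sigma-n)f\dot f\bigr)
-\bigl[f\dot f\bigr]_{\tau_j}^{\tau_j'}
\]
gives $\int_{I_j}w^2\to0$. Eq.~(\ref{eV}) now yields
\[
\int_{I_j}\sigma rV\le rV\big|_{\tau_j}+2pk\int_{I_j}rw^2H\to0\;.
\]
Thus $H(\tau_j')\le\beta+o(1)$, and $I_j$ ends at $r=r'$.

By Lemma~\ref{L5} the part $r'\le r\le R_0$ has bounded $\tau$-length. Since
$n/E$ is nonincreasing and $\sigma\le C$, we have $n\ge c$ for $r\ge r'$. Hence
$\alpha-H(\tau_j')\le C\int_{r'}^\infty V\,dr/r$. This tends to zero, by
(\ref{diss}) and $V\le C/r$. We conclude that $\alpha\le\beta$, a
contradiction.
\end{proof}

\section{Summary and Discussion}
We have shown that the complete tower of regular and black monopoles exists in
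every dimension $d=4p$ for $\alpha<\sqrt3/2$, and in none for
$\alpha>\sqrt3/2$. The identity~(\ref{Komar}) and the inequality~(\ref{ricc})
allow the whole hierarchy to be treated at once.

Unlike the threshold for the tower, the range of the fundamental monopole
depends on $p$. By Theorems~\ref{T2} and~\ref{T3}a the supremum
$\alpha_{\rm max}$ of its couplings obeys
\[
\frac{p}{\sqrt{2p-1}}\le\alpha_{\rm max}<\infty\;.
\]
For $p=1$, 2, 3 and~4 the lower bound is 1, 1.15, 1.34 and 1.51. The numerical
values of \cite{BT} are 1.40, 1.44, 1.63 and 1.84.

The following questions are not settled here.

{\bf a)} Our arguments give at least one solution for each set of parameters.
They do not determine the number of branches, their stability, or the precise
value of $\alpha_{\rm max}$.

{\bf b)} The computations of \cite{BT} indicate that for $p\le4$ no excited
solution survives beyond $\alpha=\sqrt3/2$. Theorem~\ref{T3}b excludes all but
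finitely many node numbers, and does not cover $\alpha=\sqrt3/2$ itself.

\end{document}
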